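# Optimal Quickest Search over Multiple Sequences with Arbitrary Mixed Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the search for one sequence with distribution $f_1$ among infinitely many, each of which has distribution $f_1$ with small probability $\pi$ and $f_0$ otherwise. Each observation is a linear combination of samples from several sequences. Geng, Xu and Lai bounded the delay of a two-stage strategy that adds pairs of sequences. We determine the optimal delay to first order over all adaptive strategies, with any number of mixed sequences, any weights, and returns to earlier sequences allowed. Under a false identification constraint $\zeta$, it is asymptotic to $(1-\zeta)/(\pi\Gamma)$, where $\Gamma$ is given by a variational formula involving a single observation. No moment condition on $f_0$ or $f_1$ is needed. We evaluate $\Gamma$ within absolute constant factors in general, and exactly in Gaussian, Poisson and gamma examples. For a Gaussian mean shift $\mu$, we show that the optimal delay is $2\mu^{-2}[(1-\zeta)/\pi+\log(1/\zeta)]+\Theta(\log(1/\pi))$, uniformly over $\zeta\le\zeta_0<1/2$.

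## I. Introduction

The quickest search problem was posed by Lai, Poor, Xin and Georgiadis [1]. An observer must find one sequence generated by $f_1$, sampling one sequence at a time. They showed that a cumulative sum (CUSUM) test is optimal if abandoned sequences are never revisited. Its sample complexity is bounded in [2], revisiting is treated in [3], [4], and the Brownian version is solved in [5].

Geng, Xu and Lai [6], [7] allowed mixed observations. Their observer scans sums of two sequences and then refines one chosen pair. They characterized the best strategy of this form and bounded its delay when $f_1$ is rare. In well-separated examples, the bound is half the single observation delay. They left open the choice of weights, the return from refinement to scanning, and the best number of sequences to mix.

We remove all three restrictions and obtain the following results.

1. For every pair $f_0,f_1$, and every family of weights closed under omitting sequences, we find the exact first-order constant of the optimal delay (Theorem III.1).
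2. We compute the constant for the Gaussian, Poisson and gamma examples of [6], in the ranges stated in Corollary IV.2. For a Gaussian shift it is $2/\mu^2$, whereas the constant in [6] is at least $1/2$ for every $\mu$.
3. For the Gaussian shift, we find the exact order of the next term, with no restriction on how fast $\zeta$ tends to zero (Theorem V.1).

Related work treats finitely many sequences. Mixed observations improve error exponents in [8]. Adaptive compressed sensing gives bounds for Gaussian support recovery [9]–[11]. Simchi, Kochman and Sabag [12] solve the continuous-time problem with linear measurements and exactly one signal among $n$ channels. In discrete time each observation is indivisible, and our strategies must also control the resulting undershoot.

Several ideas below are borrowed. Additive potentials give converses for single observations in [4] and [12, App. E]. Summing divergences over coordinates is standard in adaptive sensing [9], [10]. The routing argument in Lemma III.4 is Strassen's [13]. Pairing a value function with a cascade is classical in isotope separation [14].

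Section II sets up the problem, and Section III proves the main theorem. Section IV evaluates the constant and compares it with [6]. Section V treats the Gaussian second-order term, and Section VI concludes.

## II. Problem Formulation

### A. Mixed Observation Strategies

Let $\theta_1,\theta_2,\ldots$ be independent Bernoulli($\pi$) variables. Given $\theta$, the samples $Y_t^i$ are independent with distribution $f_{\theta_i}$. The distributions $f_0$ and $f_1$ on $\mathbb R$ are distinct and mutually absolutely continuous. Sequence $i$ is a *target* if $\theta_i=1$ and is *null* otherwise.

A *mixing family* $\mathcal A$ is a nonempty set of finite vectors with nonzero real entries, closed under taking nonempty subvectors. Examples are the family $\mathcal A_{\rm all}$ of all such vectors and the family $\mathcal A_{\rm eq}$ of all-ones vectors.

In slot $t$, the observer chooses $a=(a_1,\ldots,a_m)\in\mathcal A$ and a *pool* of distinct indices $i_1,\ldots,i_m$, and sees
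$$Z_t=\sum_{r=1}^m a_rY_t^{i_r}.$$
The choices may depend on the past and on an independent random seed. At a stopping time $\tau$, the observer declares an index $\delta$. The optimal average search delay is
$$ASD^*=\inf\{\mathbb E\tau:\ P(\theta_\delta=0)\le\zeta\}.$$

We use standard facts about the sequential probability ratio test (SPRT) on one sequence [15]. With likelihood ratio thresholds $\eta<1<1/\alpha_0$, it accepts a null with probability at most $\alpha_0$ and rejects a target with probability at most $\eta$. Its mean duration is at most some $t(\eta)<\infty$ on a null, and is $O(1+\log(1/\alpha_0))$ on a target.

### B. Review: The Two-Stage Bound

For $\mathcal A=\{(1),(1,1)\}$, when $\pi,\zeta\to0$ and $\pi\log\zeta\to0$, the bound of [6, Sec. IV] is
$$ASD^*\le \frac{\mathbb E_{0,0}[\eta_m]}{2(1-\beta_m)}\,\frac{1+o(1)}{\pi}.\tag{1}$$
Here $\mathbb E_{0,0}[\eta_m]\ge1$ is the mean time that CUSUM spends on a null pair, and $\beta_m$ is the probability that it discards a pair containing one target.

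## III. The Optimal Search Delay

For $a\in\mathcal A$, let $G_0^a$ be the law of the observation when the whole pool is null. Let $G_r^a$ be its law when only position $r$ holds a target. Write $\ell_r^a=dG_r^a/dG_0^a$, and let $\mathbb E_0$ denote expectation under $G_0^a$.

A *potential* is a convex function $\varphi$ on $[0,\infty)$ that vanishes on $[0,1]$ and satisfies $\varphi(x)/x\to1$ as $x\to\infty$. Equivalently, $\varphi(x)=\int(x-c)^+\nu(dc)$ for a probability measure $\nu$ on $[1,\infty)$. Define
$$\Gamma(\varphi)=\sup_{a\in\mathcal A}\sum_r\sup_{x>0}\big[\mathbb E_0\varphi(x\ell_r^a)-\varphi(x)\big],\qquad \Gamma=\inf_\varphi\Gamma(\varphi).\tag{2}$$
Proposition IV.1 shows directly from (2) that $\Gamma>0$.

**Theorem III.1.** *Fix $f_0,f_1$ and a mixing family. If $\pi\to0$, $\limsup\zeta<1$ and $\pi\log\zeta\to0$, then*
$$\frac{\pi\,ASD^*}{1-\zeta}\longrightarrow\frac1\Gamma,$$
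*where $1/\infty=0$.*

### A. Lower Bound

Put $\omega=(1-\pi)/\pi$.

**Lemma III.2.** *For every potential $\varphi$ and all $\pi,\zeta\in(0,1)$,*
$$ASD^*\ge\frac{\zeta\,\varphi\big(\omega(1-\zeta)/\zeta\big)}{\Gamma(\varphi)}.$$

*Proof.* Consider a strategy with $\mathbb E\tau<\infty$ and error probability $\alpha\le\zeta$. For each $i$, reveal the seed, all $\theta_j$ with $j\ne i$, and all samples of the targets other than $i$. Let $L_{t,i}$ be the likelihood ratio of $\theta_i=1$ against $\theta_i=0$, given this information and $Z_1,\ldots,Z_t$.

Subtracting the revealed samples from $Z_t$ leaves the weighted sum over $i$ and the null members of the pool. So if $i$ is in the pool, $L_{t,i}/L_{t-1,i}$ is the likelihood ratio for $i$ in this smaller pool. Otherwise the ratio is $1$.

The smaller pool is the same for all null $i$, and its weight vector belongs to $\mathcal A$. Hence, given $\theta$ and the past, the expected increment of $\sum_{i:\theta_i=0}\varphi(L_{t,i})$ is at most $\Gamma(\varphi)$. This sum is nonnegative and starts at zero. Optional stopping and Fatou's lemma give
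$$\Gamma(\varphi)\,\mathbb E\tau\ge\mathbb E[\varphi(L_{\tau,\delta});\theta_\delta=0].$$

Changing measure on each event $\{\tau=t,\delta=i\}$ and summing gives
$$\mathbb E[L_{\tau,\delta};\theta_\delta=0]=\omega(1-\alpha).\tag{3}$$
In particular $\alpha>0$. By Jensen's inequality,
$$\Gamma(\varphi)\,\mathbb E\tau\ge\alpha\varphi\big(\omega(1-\alpha)/\alpha\big)=\int\big(\omega(1-\alpha)-c\alpha\big)^+\nu(dc).$$
The right side is nonincreasing in $\alpha$. ∎

Since $\varphi(x)\sim x$, this proves $\liminf\pi ASD^*/(1-\zeta)\ge1/\Gamma$.

### B. A Cascade Strategy

Fix $0<\gamma<\Gamma$ and $B>1$. For $a\in\mathcal A$ and a positive vector $x$ of the same length, let
$$K_{a,x}(c)=\sum_r\big[\mathbb E_0(x_r\ell_r^a-c)^+-(x_r-c)^+\big].$$
Each summand is nonnegative and $1$-Lipschitz in $c$.

**Lemma III.3.** *Some finite convex combination $K=\sum_j\lambda_jK_{a^j,x^j}$ exceeds $\gamma$ on $[1,B]$.*

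*Proof.* Otherwise, separate the convex hull of the $K_{a,x}$ from the open convex set $\{g\in C[1,B]:\min g>\gamma\}$. This gives a probability measure $\nu$ on $[1,B]$ with $\int K_{a,x}\,d\nu\le\gamma$ for all $a,x$. Its potential has $\Gamma(\varphi)\le\gamma$, a contradiction. ∎

Take all $\lambda_j>0$. Call each pair $k=(j,r)$ a *port*, and set $\lambda_k=\lambda_j$, $x_k=x_r^j$ and $\ell_k=\ell_r^{a^j}$. Add an *exit* $*$ with $\lambda_*=\gamma/B$ and $x_*=B$. Below, $k$ ranges over the ports, and $l$ over the ports and the exit.

Put $F=\sum_k\lambda_k$. Let $\sigma$ be the measure consisting of mass $F$ at $1$, plus the sum over $k$ of $\lambda_k$ times the null law of $x_k\ell_k$.

**Lemma III.4.** *There are measurable functions $p_l\ge0$ with $\sum_lp_l\le1$ such that, for every $l$,*
$$\int p_l\,d\sigma\le\lambda_l,\qquad\int xp_l(x)\,d\sigma\ge\lambda_lx_l.\tag{4}$$

*Proof.* For every $c\ge0$,
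$$\int(x-c)^+d\sigma-\sum_k\lambda_k(x_k-c)^+=F(1-c)^++K(c)\ge\lambda_*(B-c)^+.\tag{5}$$
For $c\ge1$ this follows from Lemma III.3 and $K\ge0$. For $c<1$, use that $K$ is $F$-Lipschitz.

The attainable vectors of integrals in (4) form a convex set, which is compact by weak-* compactness in $L^\infty(\sigma)$. If (4) cannot be met, separation gives $u_l,v_l\ge0$ such that
$$\int g\,d\sigma<\sum_l\lambda_l(u_lx_l-v_l),\qquad g(x)=\max_l(u_lx-v_l)^+.$$
But $g$ is a nonnegative combination of functions $(x-c)^+$ with $c\ge0$. So (5) gives $\int g\,d\sigma\ge\sum_l\lambda_lg(x_l)$, a contradiction. ∎

Write $P_i$ for the law when $i$ is the only target.

**Lemma III.5.** *For every $\eta\in(0,1)$, there is a procedure on finitely many sequences, not depending on $\pi$, that uses at most $T_0$ slots and outputs a list of at most $\gamma T_0/B$ sequences, with*
$$\sum_iP_i(i\text{ is listed})\ge(1-\eta)\gamma T_0.$$

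*Proof.* Set $b_l=Fp_l(1)$, $w_k=\lambda_kx_k$ and $R_{kl}=\mathbb E_0[\ell_kp_l(x_k\ell_k)]$. Let $R$ be the matrix of the $R_{kl}$ restricted to ports, and let $o$ be the column $(R_{k*})_k$. By (4),
$$w\le b+wR,\qquad\gamma\le b_*+wo.$$
Iterating gives $\gamma\le b_*+\sum_{n<d}bR^no+wR^do$. Since $\sum_lR_{kl}\le1$, we have $\sum_dR^do\le1$ componentwise, so $R^do\to0$. Fix $d$ with
$$b_*+\sum_{n<d}bR^no\ge(1-\eta/2)\gamma.$$

Take $\epsilon>0$ and integers $M>d$ and $N$. Starting with empty ports, run $M$ cycles of the following steps.

1. For each $j$, take $\lceil N\lambda_j\rceil$ observations with weights $a^j$. Each sequence in port $(j,r)$ occupies position $r$ in one of them. Fill vacant positions with unused sequences, which are then discarded.
2. Move each sequence in port $k$ to $l$ with probability $(1-\epsilon)p_l(x_k\ell_k)$, evaluated at its observation, independently of the others. Discard it with the remaining probability.
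3. Add $\lfloor(1-\epsilon)Nb_l\rfloor$ new sequences to each $l$. If some $l$ received more than $N\lambda_l$ sequences in this cycle, abort with an empty list.

The list consists of the sequences that reach the exit.

Let $N\to\infty$ with the other parameters fixed. Under $P_i$, the observations in a cycle are conditionally independent, and at most one contains the target. By (4), the number of arrivals at $l$ has conditional mean at most $(1-\epsilon)N\lambda_l+O(1)$. Its conditional variance is $O(N)$. Chebyshev's inequality bounds the abort probability by $O(1/N)$, uniformly in $i$.

Until an abort, the target moves as a Markov chain with transition probabilities $(1-\epsilon)R_{kl}$. Summing over the $O(N)$ sequences added in the first $M-d$ cycles gives
$$\sum_iP_i(i\text{ is listed})\ge(M-d)N(1-\epsilon)^{d+1}(1-\eta/2)\gamma-O(1).$$
The procedure uses at most $T_0=M\sum_j\lceil N\lambda_j\rceil=MN+O(1)$ slots and lists at most $MN\gamma/B$ sequences. Choose $\epsilon$ small, then $M$ large, then $N$ large. ∎

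*Proof of the upper bound in Theorem III.1.* A *block* runs Lemma III.5 on new sequences. It then tests the listed sequences by the SPRT with thresholds $\eta$ and $1/\alpha_0$, where $\alpha_0=\pi^2\zeta$. Repeat blocks until a sequence is accepted.

As $\pi\to0$, a block accepts a target with probability at least $(1-o(1))\pi(1-\eta)^2\gamma T_0$. It accepts a null with probability $O(\alpha_0)$. Its mean duration is at most
$$T_0\big(1+\gamma t(\eta)/B\big)+O\big(\pi\log(1/\alpha_0)\big),$$
and the last term tends to zero. The search therefore has error probability $\alpha=O(\pi\zeta)$, and
$$\pi\,\mathbb E\tau\le\frac{1+\gamma t(\eta)/B+o(1)}{(1-\eta)^2\gamma}.$$

Run this search with probability $1-\zeta+\alpha$, and otherwise declare an arbitrary sequence immediately. The error probability is then at most $\zeta$, and the delay is multiplied by $(1-\zeta)(1+o(1))$. Finally let $B\to\infty$, then $\eta\to0$ and $\gamma\uparrow\Gamma$. ∎

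## IV. Evaluation of the Constant

### A. General Bounds

For $b>1$, define
$$F_b(\ell)=\int_1^\ell\frac{\ell-u}{u}\mathbf 1_{\{u<b\}}\,du,\qquad \Delta^*=\sup_{a\in\mathcal A}\sum_r\mathbb E_0\frac{(\ell_r^a-1)^2}{\ell_r^a+1}.$$
Note that $\Delta^*>0$, because $\mathcal A$ contains a vector of length one.

**Proposition IV.1.** *We have*
$$\sup_{a\in\mathcal A,\ b>1}\frac1b\sum_r\mathbb E_0F_b(\ell_r^a)\le\Gamma\le\sup_{a\in\mathcal A}\sum_rD(G_0^a\|G_r^a),\tag{6}$$
*and $\Delta^*/3\le\Gamma\le2\Delta^*$.*

*Proof.* Fix $\ell=\ell_r^a$ and put $k(u)=\mathbb E_0(\ell-u)^+-(1-u)^+\ge0$. Bound the supremum over $x$ in (2) from below by the average against the density $b^{-1}x^{-2}$ on $[1/b,\infty)$. For $c\ge1$, the substitution $u=c/x$ gives
$$\int_{1/b}^\infty\big[\mathbb E_0(x\ell-c)^+-(x-c)^+\big]\frac{dx}{x^2}=\int_0^{bc}k(u)\frac{du}u\ge\int_0^bk(u)\frac{du}u=\mathbb E_0F_b(\ell).$$
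Integrating against $\nu$ proves the lower bound in (6).

Let $d(\ell)=(\ell-1)^2/(\ell+1)$. Then $d''(\ell)\le32/(27\ell)$ and $d'\le1$. Since $\log(5/2)>27/32$, we get $F_{5/2}\ge(27/32)d$. Hence $\Gamma\ge\Delta^*/3$.

For the upper bounds, $\mathbb E_0\ell=1$ lets us replace the bracket in (2) by the mean of
$$\beta=\varphi(x\ell)-\varphi(x)-x\varphi'(x)(\ell-1).$$
For $\varphi(x)=(x-1-\log x)\mathbf 1_{\{x\ge1\}}$, the bound $\varphi''(x)\le x^{-2}$ gives $\beta\le\ell-1-\log\ell$. This proves (6).

Now take $\varphi(x)=(x-1)^2x^{-1}\mathbf 1_{\{x\ge1\}}$. If $x\le1$ or $x\ell\ge1$, then $\beta\le(\ell-1)^2/\max(1,\ell)$. Otherwise,
$$\beta=2-(2-\ell)/x-x\ell\le2-2\sqrt{\ell(2-\ell)}.$$
In both cases $\beta\le2d(\ell)$. ∎

### B. Exact Values and Comparison with the Two-Stage Strategy

**Corollary IV.2.** *Suppose $\mathcal A\supseteq\mathcal A_{\rm eq}$, $f_0$ and $f_1$ have finite means $\mu_0$ and $\mu_1$, and $f_0$ has finite variance $\sigma_0^2$. Then*
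$$\Gamma\ge\frac{(\mu_1-\mu_0)^2}{2\sigma_0^2}.$$
*Equality holds in each of these cases:*

1. *Gaussian distributions with a common variance, for any such $\mathcal A$;*
2. *Poisson distributions with $\mu_1>\mu_0$, for $\mathcal A=\mathcal A_{\rm eq}$;*
3. *gamma distributions with a common scale and shapes $k_1\ge k_0+2$, for $\mathcal A=\mathcal A_{\rm eq}$.*

*Proof.* By convexity, $F_b(\ell)\ge t(\ell-1)-(e^t-1-t)$ whenever $e^t\le b$. Use the all-ones vector of length $n$, and take
$$t=n^{-1/2}u\big((Z-n\mu_0)/\sqrt n\big),$$
where $u$ and its first two derivatives are bounded. Expanding in the one sample whose law changes, the central limit theorem and dominated convergence give
$$\liminf_n\,n\,\mathbb E_0F_b(\ell)\ge(\mu_1-\mu_0)\mathbb Eu'(V)-\tfrac12\mathbb Eu(V)^2,\qquad V\sim\mathcal N(0,\sigma_0^2).$$
Let $u$ approach $v\mapsto(\mu_1-\mu_0)v/\sigma_0^2$ by smooth truncation, and let $b\downarrow1$ in (6). This proves the inequality.

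For equality, we use the upper bound in (6). In the Gaussian case, the divergences sum to $(\mu_1-\mu_0)^2/(2\sigma_0^2)$ for every $a$.

In the Poisson case, with $g=\mu_1-\mu_0$, the sum is
$$n\big[g-n\mu_0\log(1+g/(n\mu_0))\big]\le g^2/(2\mu_0).$$

In the gamma case, put $g=k_1-k_0$ and $z=nk_0$, and let $\Psi$ be the digamma function. Each divergence equals
$$\int_0^g(g-s)\Psi'(z+s)\,ds=\tfrac12g^2\,\mathbb E\Psi'(z+gX),$$
where $X$ has density $2(1-x)$ on $[0,1]$. For $g\ge2$, the variable $gX$ stochastically dominates a uniform variable on $[0,1]$. As $\Psi'$ decreases, the last expectation is at most $\Psi(z+1)-\Psi(z)=1/z$. So the sum is at most $g^2/(2k_0)$. ∎

**Remark IV.3.** In these three cases, the proof shows that equal weights approach the optimum as the permitted pool size grows. If pools have at most $m$ members, the potential $(x-1)^+$ gives $\Gamma\le m$. Thus the limiting constant $1/2$ obtained from (1) in the examples of [6] is the best possible for pairs. Unrestricted pools improve on it by a factor that grows without bound as the distributions separate.

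## V. The Second-Order Term for Gaussian Sequences

Let $f_0=\mathcal N(0,1)$, $f_1=\mathcal N(\mu,1)$ with $\mu>0$, and $\mathcal A=\mathcal A_{\rm all}$. Put $\Lambda=\log(1/\pi)$ and $\psi(x)=e^x-1-x$. From now on, $C$ and $c$ are positive constants depending only on $\mu$, and $\pi$ is sufficiently small in terms of $\mu$.

**Theorem V.1.** *For all $\zeta\in(0,1/2]$,*
$$\frac2{\mu^2}\big[(1-2\zeta)\Lambda-5\big]\le ASD^*-\frac2{\mu^2}\Big[\frac{1-\zeta}\pi+\log\frac1\zeta\Big]\le C\Lambda.$$

### A. Lower Bound

Normalize the weights so that $Z_t=\sum_i\theta_is_{t,i}+\xi_t$, where $\sum_is_{t,i}^2=\mu^2$ and the $\xi_t$ are independent standard normal variables.

Let $x_{t,i}$ be the log likelihood ratio for $\theta_i$ when only the other $\theta_j$ are revealed. Its increment is $s_{t,i}\xi_t+(\theta_i-\frac12)s_{t,i}^2$. Therefore
$$\sum_i\big[(1-\theta_i)\psi(x_{t,i})+\theta_i\psi(-x_{t,i})\big]$$
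has conditional mean increment exactly $\mu^2/2$.

For a strategy with error probability $\alpha\le\zeta$, the argument for (3) gives
$$\mathbb E[e^{x_{\tau,\delta}};\theta_\delta=0]=\omega(1-\alpha),\qquad\mathbb E[e^{-x_{\tau,\delta}};\theta_\delta=1]=\alpha/\omega.$$
Keep only the term $i=\delta$, and apply Jensen's inequality to $L-1-\log L$. With $R=\omega(1-\alpha)/\alpha\ge1$, we obtain
$$\frac{\mu^2}2\mathbb E\tau\ge\omega(1-\alpha)+\frac\alpha\omega-1+(1-2\alpha)\log R.\tag{7}$$
The derivative of the right side in $\alpha$ is $-\omega(1-1/R)-(R-1)/\omega-2\log R\le0$, so we may set $\alpha=\zeta$. The stated bound follows from $2\zeta\log(1/\zeta)\le2/e$ and $(1-\pi)(1-\zeta)\ge1/4$.

Bound (7) is the mean time for the reflected diffusion of [5] to reach confidence $1-\alpha$. Theorem V.1 thus says that discrete mixed observations lose at most $O(\Lambda)$ slots against continuous observation.

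### B. Upper Bound

The argument above shows that effort is wasted on any undeclared sequence whose log likelihood ratio ends away from zero. We limit this waste by mixing many sequences with random signs, using weights proportional to their current evidence.

A *signed rule* acts on a finite set of sequences. It chooses $s_{t,i}\ge0$ from the past, with $\sum_is_{t,i}^2=\mu^2$. It then draws independent fair signs $\varepsilon_{t,i}$ and uses the weights $s_{t,i}\varepsilon_{t,i}/\mu$. The signs are part of the observed data. Put
$$W_{t,i}=\sum_{k\le t}\big(s_{k,i}\varepsilon_{k,i}Z_k-s_{k,i}^2/2\big),\qquad T=\lceil1/\pi\rceil.$$

Write $P_\emptyset$ for the law when all sequences are null, and $\Delta$ for a one-slot increment. Averaging first over the signs gives, for $0<\beta<1/\mu$,
$$\mathbb E_\emptyset\big[e^{\beta\sum_i\Delta W_i}\mid\text{past}\big]\le e^{-\beta\mu^2/2}(1-\beta^2\mu^2)^{-1/2}.\tag{8}$$

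**Lemma V.2.** *Let $p=6(1+\mu^2)+2$. There are a signed rule and predictable numbers $h_t>0$ such that, with $P_\emptyset$-probability at least $1-\pi^p$, the following hold for all $t\le2T$:*

- *(a) $\min_iW_{t,i}\ge-1$, $\ \sum_i\min(W_{t,i}^2,4)\le C\Lambda$, and $\sum_iW_{t,i}\le C\Lambda$;*
- *(b) $s_{t,i}^2\ge h_tW_{t-1,i}^2$ whenever $W_{t-1,i}\ge1$;*
- *(c) the sum of $h_k$ over any $\lceil C\Lambda\rceil$ consecutive slots up to $t$ is at least $1$.*

The proof is in Appendix A. Appendix B passes from $P_\emptyset$ to the prior and proves the next statement.

**Proposition V.3.** *There are a number $q\in[c,1]$ and a procedure on finitely many sequences with mean duration at most $2q/(\pi\mu^2)+C\Lambda$. It outputs a target with probability at least $q-C\pi\Lambda$, outputs a null with probability at most $C\pi^2$, and otherwise outputs nothing.*

*Proof of the upper bound in Theorem V.1.* Repeat this procedure on new sequences. Test each output by the SPRT with thresholds $\pi$ and $1/(\pi\zeta)$, and stop at the first acceptance.

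Each repetition accepts a target with probability at least $q-C\pi\Lambda$. Testing a null takes at most $C\Lambda$ slots on average. So scanning and testing nulls together take mean time at most
$$\frac{2q/(\pi\mu^2)+C\Lambda}{q-C\pi\Lambda}\le\frac2{\pi\mu^2}+C\Lambda.$$

By Wald's identity and the bounded mean overshoot of a Gaussian walk, testing a target takes mean time at most
$$2\mu^{-2}P(\text{accept})\log\frac1{\pi\zeta}+C.$$
There are at most $C$ tests on average, and at most one acceptance. These tests therefore contribute at most $2\mu^{-2}\log(1/\zeta)+C\Lambda$ in total.

The error probability is at most $C\pi^2\cdot\pi\zeta\le\pi\zeta$. Run the search with probability $1-\zeta+\pi\zeta$, and otherwise declare immediately. This meets the constraint and gives the stated bound. ∎

## VI. Conclusion

We have determined the first-order optimal delay of quickest search with mixed observations, for arbitrary distributions and mixing families. For a Gaussian mean shift, we have also determined the order of the next term. Its coefficient remains open. The general theorem retains the condition $\pi\log\zeta\to0$ from [6], which we have removed only in the Gaussian case. Our strategies are designed for the proofs, and the one in Section V uses very large pools.

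## Appendix A: Proof of Lemma V.2

Set $U=50$, $c_0=1/408$ and $J=\lceil A'\Lambda\rceil$. We will use a large constant $A$, and constants $C_1,C_2,C_3$ that depend on neither $A$ nor $A'$. The constant $A'$ is chosen last, sufficiently large.

**The rule.** For $1\le j\le2T$, batch $j$ contains $4^jJ/c_0$ sequences. A sequence $i$ in batch $j$ has *level* $y_i=c_04^{-j}+W_i$. The *mass* of a set of sequences is the sum of their levels, so each batch starts with mass $J$.

Time is divided into rounds $n=1,2,\ldots$. In round $n$, the batches $j\le n$ are *released*, and each batch $j>n$ has the *ceiling* $c_{j,n}=c_04^{n-j}$. A sequence is *active* if it is released or its level is below its ceiling. In each slot, put
$$h=\frac{\mu^2}{\sum_{\text{active}}y_i^2},\qquad s_i=\sqrt h\,y_i\,\mathbf 1_{\{i\text{ active}\}}.$$
A round ends as soon as its values of $h$ sum to at least $U$. States are recorded after each slot and any release that it causes. If a level becomes nonpositive, continue arbitrarily.

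Under $P_\emptyset$, an active level is multiplied by $1+z_i$, where
$$z_i=\sqrt h\,\xi\varepsilon_i-hy_i/2,\qquad hy_i\le\mu\sqrt h.$$

Let $M_j$ be the mass of batch $j$. Let $M$ and $S$ be the sums of $y_i$ and $\sqrt{y_i}$ over the released sequences. We prove the following by induction over slots:

- (I1) $h\le C_1/J$;
- (I2) $|M_j-J|\le2^{n-j-1}J$ in round $n$, for $j>n$;
- (I3) $S\le C_2J$ and $M\le C_3J$.

**Concentration.** With probability at least $1-\pi^p$, the following hold up to slot $2T$.

- (E1) $\xi_t^2\le A\Lambda$.
- (E2) On every interval of slots where (I1) holds, $|\sum h(\xi^2-1)|\le\frac12\sum h+1$.
- (E3) Over any $m$ consecutive slots, $\sum_iW_i$ increases by at most $A\Lambda-\mu^2m/4$.
- (E4) Each sum of signs used below has absolute value at most $\sqrt{A\Lambda V}$, as long as its squared coefficients sum to at most the deterministic bound $V$ given for it.

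For (E2), use $\log\mathbb Ee^{x(\xi^2-1)}\le2x^2$ for $|x|\le1/4$, with $x=\pm Jh/(4C_1)$. For (E3), use (8) with a small fixed $\beta$. For (E4), reveal $\xi_t$ before the signs and apply the maximal Azuma–Hoeffding inequality, stopping before any slot that violates (I1) or (E1). A union bound over $O(T^2)$ events completes these estimates.

Work on this event. Assume (I1) through the current slot, and (I2), (I3) at earlier times. For large $A'$, we have $h\le1$, $|z_i|\le1/2$, $hy_i\le1$ and $A\Lambda\le J$. So levels remain positive, and unreleased levels never exceed $1.5$ times their ceiling. Within a round,
$$\sum h\le U+1,\qquad\sum h\xi^2\le2U.$$
In a completed round, $\sum h\xi^2\ge24$.

**Step 1: unreleased masses.** The active members of batch $j>n$ satisfy $\sum y_i^2\le2Jc_{j,n}$. During round $n$, the drift of $M_j$ therefore has size at most $(U+1)Jc_{j,n}\le2^{n-j}J/8$. Its sum of signs has $V=4UJc_{j,n}$, and contributes at most $2^{n-j}J/8$. Summing over rounds proves (I2).

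**Step 2: square roots.** Consider one unreleased batch, or the set of all released sequences. Let $v_i$ be the sum of $h\xi^2$ over the slots of the current round in which $i$ was active. Given $\xi$, the mean of $\sqrt{1+z_i}$ over the sign is at most $e^{-h\xi^2/8}$, and the coefficient of the sign has size at most $\sqrt h|\xi|$.

Hence the change in $\sum\sqrt{y_i}\,e^{v_i/8}$ is bounded above by a sum of signs with $V=2Ue^{U/2}C_3J$. It is therefore at most $J$.

At the end of the round, a sequence that was always active has $e^{-v_i/8}\le1/20$. Every other sequence has $\sqrt{y_i}\le y_i/\sqrt{c_{j,n}}$. Writing $S_j(n)$ for the sum of $\sqrt{y_i}$ over batch $j$ after round $n<j$, we get
$$S_j(n)\le\frac{S_j(n-1)+J}{20}+\frac{2J}{\sqrt{c_{j,n}}}.$$
Since $S_j(0)=J/\sqrt{c_{j,0}}$, induction gives $S_j(n)\le4J/\sqrt{c_{j,n}}$.

Each release thus adds at most $8J/\sqrt{c_0}$ to $S$. By the same contraction, $S\le9J/\sqrt{c_0}$ at the start of each round. So $S\le C_2J$ throughout, with $C_2=10/\sqrt{c_0}$.

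**Step 3: released mass.** In round $n$,
$$\sum_iW_i=M-nJ+\sum_{j>n}(M_j-J),$$
and the last sum has size at most $J/2$. By (E3), over $m$ slots containing $k$ releases,
$$M\text{ increases by at most }(k+2)J-\mu^2m/4.\tag{9}$$

Hölder's inequality gives $h\le\mu^2S^2/M^3$. Put $C'=(4C_2^2)^{1/3}$. While $M\ge C'J$, we have $h\le\mu^2/(4J)$, and hence $k\le1+\mu^2m/(4J)$.

By (9), $M$ increases by at most $3J$ over such a stretch. It also increases by at most $3J$ in the slot that starts the stretch. Since initially $M=J$, (I3) holds with $C_3=C'+6$.

**Step 4: the next step size.** When batch $n$ is released, it has mass at least $3J/4$, levels at most $1/2$, and $\sum\sqrt{y_i}\le8J/\sqrt{c_0}$. Its levels below $c_0/1024$ carry mass at most $J/4$. We can therefore choose $J$ of its members with levels at least $c_0/1024$.

For each of them,
$$\log(1+z_i)\ge z_i-z_i^2\ge\sqrt h\,\xi\varepsilon_i-hy_i-2h\xi^2.$$
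Use (E4) with $V=2UJ$, and $M\le C_3J$. Throughout round $n$, the average of $\log y_i$ over these members is at least
$$-C'':=\log(c_0/1024)-1-(U+1)C_3-4U.$$
Thus $\sum_{\text{active}}y_i^2\ge Je^{-2C''}$. This gives (I1) for the next slot, with $C_1=\mu^2e^{2C''}$. It also covers the first slot, so the induction is complete.

**Properties (a)–(c).** Positive levels give $W_i>-1$, and (E3) bounds $\sum_iW_i$. Also,
$$\min(W_i^2,4)\le(c_04^{-j})^2+\min(y_i^2,4).$$
The first terms sum to at most $J$. The second terms sum to at most $J$ over unreleased sequences, and to at most $4S$ over released ones. This proves (a).

A sequence with $W_i\ge1$ is released, which gives (b). An interval of $m$ slots with $\sum h<1$ contains at most one release. Then (9) and $0\le M\le C_3J$ force $m\le4(C_3+3)J/\mu^2$, which gives (c). ∎

## Appendix B: Proof of Proposition V.3

Run the rule of Lemma V.2. *Abort* if one of (a)–(c) fails. Otherwise, raise an *alarm* if some $W_i$ reaches $b=3(1+\mu^2)\Lambda$. Let $\kappa$ be the first time of an abort or alarm, capped at $2T$.

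Call $i$ *high* if $W_i\ge2$, and *low* otherwise. Put $H_t=\sum_{\text{high}}e^{W_{t,i}}$. Time indices are omitted when clear.

**Step 1: time spent high.** We claim that
$$\mathbb E_\emptyset\sum_{t<\kappa}H_t\le C\Lambda T.\tag{10}$$
Since $dP_i/dP_\emptyset=e^{W_i}$, the left side equals $\sum_i\mathbb E_i\#\{t<\kappa:i\text{ is high}\}$.

Let $\sigma_i$ be the first time that $i$ is high. Under $P_\emptyset$, the process $\psi(W_i)$ has drift $s_i^2/2$. Since $e^w\le2\psi(w)$ for $w\ge2$,
$$\sum_iP_i(\sigma_i<\kappa)\le2\,\mathbb E_\emptyset\sum_i\psi(W_{\sigma_i\wedge\kappa,i})\le CT.$$

Now start at a stopping time $t<\kappa$ at which $i$ is high, and put $v_k=\sum_{t<j\le k}s_{j,i}^2$. Under $P_i$, the process
$$\exp\big(-(W_{k,i}-W_{t,i})/2+v_k/8\big)$$
is a martingale. By the maximal inequality, with conditional probability at least $1-e^{-1/2}$ we have $W_{k,i}\ge1+v_k/4$ for all $k\ge t$. On this event, (b) gives
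$$\sum_{t<j<\kappa}h_j\le\sum_j\frac{v_j-v_{j-1}}{(1+v_{j-1}/4)^2}\le4+\mu^2.$$
By (c), $\kappa\le t+C\Lambda$. Repeating this argument at later high times bounds the conditional mean number of high times by $C\Lambda$. This proves (10).

**Step 2: change of measure.** Let $G_t$ be the symmetric matrix with zero diagonal and entries $G_{t,ij}=\sum_{k\le t}s_{k,i}s_{k,j}\varepsilon_{k,i}\varepsilon_{k,j}$. Given $\theta$, the likelihood ratio of the data with respect to $P_\emptyset$ is
$$e^{\theta\cdot W_t-Q_t},\qquad Q_t=\sum_{i<j}\theta_i\theta_jG_{t,ij}.$$

Fix a smooth nondecreasing function $u$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define
$$V_t=Q_t^2+\sum_{i<j}\theta_i\theta_ju(W_{t,i})u(W_{t,j}),\qquad\rho=\inf\{t:V_t\ge1\}.$$
Before $\rho$, we have $|Q_t|<1$, and at most one target is high.

For $t<\kappa$, sum the weights $P(\theta)e^{\theta\cdot W_t}$ over all $\theta$ with no high target. By (a), their total $\mathcal Z_t$ satisfies
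$$\mathcal Z_t\le\exp\Big(\pi\sum_{\text{low}}(e^{W_i}-1)\Big)\le\exp\Big(\pi\sum_iW_i+C\pi\Lambda\Big)\le C.\tag{11}$$
After normalization, these weights make the $\theta_i$ independent Bernoulli($p_i$). Here $p_i=\pi e^{W_i}/(1-\pi+\pi e^{W_i})\le C\pi$ for low $i$, and $p_i=0$ for high $i$. Write $\mathbb E_p$ for expectation under this law.

Adding one high target $j$ multiplies the weight by $\pi e^{W_j}/(1-\pi)$. So, for any $g\ge0$ depending on $\theta$ and the data up to $t$,
$$\mathbb E[g;t<\kappa\wedge\rho]\le C\,\mathbb E_\emptyset\Big[\mathbb E_pg+\pi\sum_{j\text{ high}}e^{W_j}\mathbb E_pg(\theta+e_j);\ t<\kappa\Big],\tag{12}$$
where $e_j$ is the $j$th unit vector.

**Step 3: interference between targets.** Condition on $\theta$ and the past, at a time before $\kappa\wedge\rho$. The drift of $Q^2$ is $\sum_{i<j}\theta_i\theta_js_i^2s_j^2$. For a target $i$, we have $\mathbb E\Delta W_i=s_i^2/2$ and $\mathbb E(\Delta W_i)^4\le Cs_i^4$.

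Put $u_i=u(W_i)$ and $\chi_i=\mathbf 1_{\{W_i>1\}}$. Taylor's formula gives
$$|\mathbb E\Delta u_i|\le Cs_i^2,\qquad|\Delta u_i|\le C\chi_i|\Delta W_i|+C(\Delta W_i)^2.$$
For two low targets, the product rule and Cauchy–Schwarz then give
$$\mathbb E\Delta(u_iu_j)\le C(\chi_is_j^2+\chi_js_i^2+s_i^2s_j^2).$$
If $j$ is high, then $\Delta(u_iu_j)\le\Delta u_i$. Hence the drift of $V$ is at most
$$g=C\sum_{i\text{ low}}\sum_{j\ne i}\theta_i\theta_js_i^2(s_j^2+\chi_j).$$

By (a), $\sum_j\chi_j\le C\Lambda$. Thus $\mathbb E_pg\le C\pi^2\Lambda$, and $\mathbb E_pg(\theta+e_j)\le C\pi$ for high $j$. Combining (10) and (12),
$$P(\rho\le\kappa)\le\mathbb EV_{\rho\wedge\kappa}\le C\pi^2\,\mathbb E_\emptyset\sum_{t<\kappa}(\Lambda+H_t)\le C\pi\Lambda.\tag{13}$$

**Step 4: the tail of $\kappa$.** By (12), the part of $\{t<\kappa\wedge\rho\}$ with a high target has probability at most $C\pi\mathbb E_\emptyset[H_t;t<\kappa]$.

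The polynomial $1-Q+Q^2$ is always positive, and it dominates $e^{-Q}$ for $|Q|<1$. So the remaining part has probability at most
$$\mathbb E_\emptyset\big[\mathcal Z_t\,\mathbb E_p(1-Q+Q^2);\ t<\kappa\big].\tag{14}$$

Let $\Xi=\|G\|_F+\|G\mathbf 1\|+|\mathbf 1^\top G\mathbf 1|$. Each of $G$, $G\mathbf 1$ and $\mathbf 1^\top G\mathbf 1$ is a martingale whose increments have mean squared norm at most $2\mu^4$. Hence $\mathbb E_\emptyset\Xi^2\le CT$.

By (a), $\|p-\pi\mathbf 1\|^2\le C\pi^2\Lambda$. Consequently,
$$|\mathbb E_pQ|=\tfrac12|p^\top Gp|\le C\pi^2\Lambda\,\Xi,$$
$$\operatorname{Var}_pQ\le\sum_ip_i(Gp)_i^2+\sum_{i<j}p_ip_jG_{ij}^2\le C\pi^2\Xi^2.$$
The terms $-Q+Q^2$ therefore contribute at most $C\pi$ to (14).

By (11) and (8) with $\beta=\pi$, the constant term contributes at most $e^{-\lambda t}+C\pi\Lambda$, where $\lambda=\pi\mu^2/2$. Together with (10) and (13), this shows that
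$$P(\kappa>t)\le e^{-\lambda t}+\delta_t\quad(t<2T),\qquad\delta_t\ge0,\quad\sum_{t<2T}\delta_t\le C\Lambda.\tag{15}$$

**Step 5: aborts and false alarms.** Given $\theta$ and the past, $Z$ is centered and sub-Gaussian with variance proxy $1+\mu^2$. Except with probability $C\pi^2$, all $2T$ observations therefore satisfy $Z^2\le6(1+\mu^2)\Lambda$.

For such an observation, the one-slot likelihood ratio with respect to $P_\emptyset$ is at most $e^{Z^2/2}\le e^b$. Also, $H_t\le C\Lambda e^b$ before $\kappa$. Apply (12) to the conditional probability of aborting in the next slot with such an observation, and sum over $t$. With (13) and Lemma V.2, we get
$$P(\text{abort})\le C\pi\Lambda+C\Lambda e^{2b}\pi^p\le C\pi\Lambda.$$

Now put $\beta=1/(1+\mu^2)$. For null $i$, the sign $\varepsilon_i$ is conditionally independent of $Z$. So $\mathbb Ee^{\beta\Delta W_i}\le1$ and $\mathbb E\Delta W_i=-s_i^2/2$. The drift of $\psi(\beta W_i)$ is thus at most $\beta s_i^2/2$. By Markov's inequality, some null has $W_{\kappa,i}\ge b$ with probability at most $CT/\psi(3\Lambda)\le C\pi^2$.

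**Step 6: the procedure.** By (15), there is a deterministic $T'\in[T,2T)$ with $\delta_{T'}\le C\pi\Lambda$. Stop at $\kappa\wedge T'$. If there has been an alarm, output a sequence that raised it.

Put $q=1-e^{-\lambda T'}\ge c$. By (15), the mean duration is at most $q/\lambda+C\Lambda$, and $P(\kappa\le T')\ge q-C\pi\Lambda$. Step 5 gives the required output probabilities. ∎

## References

[1] L. Lai, H. V. Poor, Y. Xin and G. Georgiadis, "Quickest search over multiple sequences," *IEEE Trans. Inf. Theory*, vol. 57, no. 8, pp. 5375–5386, 2011.

[2] M. L. Malloy, G. Tang and R. D. Nowak, "The sample complexity of search over multiple populations," arXiv:1209.1380.

[3] K. Chandrasekaran and R. Karp, "Finding a most biased coin with fewest flips," arXiv:1202.3639.

[4] M. N. Katehakis, S. M. Ross and T. Zhao, "Finding a population having the better distribution: Theory and sequential search," arXiv:2612.41060.

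[5] E. Bayraktar and R. Kravitz, "Quickest search over Brownian channels," *Stochastics*, vol. 86, pp. 473–490, 2014.

[6] J. Geng, W. Xu and L. Lai, "Quickest search over multiple sequences with mixed observations," arXiv:1312.2287.

[7] J. Geng, W. Xu and L. Lai, "Quickest sequential multiband spectrum sensing with mixed observations," *IEEE Trans. Signal Process.*, vol. 64, no. 22, pp. 5861–5874, 2016.

[8] M. Cho, W. Xu and L. Lai, "Compressed hypothesis testing: To mix or not to mix?" arXiv:1609.07528.

[9] E. Arias-Castro, E. J. Candès and M. A. Davenport, "On the fundamental limits of adaptive sensing," arXiv:1111.4646.

[10] R. M. Castro, "Adaptive sensing performance lower bounds for sparse signal detection and support estimation," arXiv:1206.0648.

[11] M. L. Malloy and R. D. Nowak, "Near-optimal adaptive compressed sensing," arXiv:1306.6239.

[12] T. Y. Simchi, Y. Kochman and O. Sabag, "Yes, follow the leader! On optimal Gaussian scanning," arXiv:2612.45534.

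[13] V. Strassen, "The existence of probability measures with given marginals," *Ann. Math. Statist.*, vol. 36, pp. 423–439, 1965.

[14] K. Cohen, *The Theory of Isotope Separation as Applied to the Large-Scale Production of U-235*. McGraw-Hill, 1951.

[15] D. Siegmund, *Sequential Analysis: Tests and Confidence Intervals*. Springer, 1985.
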